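# Tracy–Widom β laws beyond all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The left tail of the Tracy–Widom law $F_\beta$ has an asymptotic expansion governed by the plane curve $\Sigma_{\rm TW}: y^2=x+1/x-2$. For every $\beta>0$, we prove that the Borel transform of this series converges and extends to a plane with two cuts. We find the first exponentially small term by which $F_\beta$ differs from the resummed series, including its constant, and deduce the large order behavior of the coefficients. The proof rests on a linear partial differential equation whose classical curve is $\Sigma_{\rm TW}$.

## Motivation

The law $F_\beta$ describes the largest eigenvalue of the Gaussian $\beta$ ensemble. For $\beta=2$, Borot and Eynard [BE] expressed its $s\to-\infty$ expansion through the symplectic invariants of $\Sigma_{\rm TW}$:
$$\ln F_2(s)\sim {\rm const}-\frac{|s|^3}{12}-\frac{\ln|s|}{8}+\sum_{g\ge2}(-s/2)^{3(1-g)}F^g(\Sigma_{\rm TW}).$$
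For general $\beta$, put
$$\kappa=\frac2\beta,\qquad a=\kappa-\frac12,\qquad t=-s,\qquad u=\frac{2\sqrt2}{3}\,t^{3/2},$$
$$E(s)=t^{(\kappa+1/\kappa-3)/8}\exp\Big(-\frac{t^3}{12\kappa}+\frac{1-\kappa}{2\kappa}u\Big).$$
Using loop equations, Borot, Eynard, Majumdar and Nadal [BEMN] predicted that
$$F_\beta(s)\sim C_\beta\,E(s)\sum_{n\ge0}Z_n u^{-n},\qquad Z_0=1. \tag{0.1}$$
This has recently been proved. The leading term, with the value of $C_\beta$, was obtained by Wang and Xu [WX] for even $\beta\ge 6$ and by Liu and Zhang [LZ] for all $\beta$. Duan [D] proved (0.1) to every fixed order for all $\beta$, with the predicted constant and coefficients.

These theorems neither control the growth of $Z_n$ nor see exponentially small terms. For $\beta=1,2,4$, such information can be drawn from Kapaev's analysis of the Hastings–McLeod solution [Kap]. We know of no corresponding result for other $\beta$. We prove the following.

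**Theorem 1.** *Let $\beta>0$ and $\hat Z(\zeta)=\sum_{n\ge0}Z_n\zeta^n/n!$.*

*(i) The series $\hat Z$ converges near $0$. It continues analytically along every segment $[0,\zeta_*]$ with ${\rm Re}\,\zeta_*\ge0$ and $\zeta_*\notin[1,\infty)$.*

*(ii) Fix $\zeta_*$ with ${\rm Re}\,\zeta_*>1$ and ${\rm Im}\,\zeta_*>0$, and set*
$$Z_+(u)=1+\int_0^{\zeta_*}e^{-u\zeta}\hat Z'(\zeta)\,d\zeta,\qquad \mathcal G(u)=\frac{\Gamma(\kappa)}{\sqrt{2\pi}}\,(12u)^{-a}e^{-u}.$$
*Then, as $s\to-\infty$,*
$$\frac{F_\beta(s)}{C_\beta E(s)}=Z_+(u)+\big(e^{-i\pi a}+o(1)\big)\,\mathcal G(u). \tag{0.2}$$

The choice of $\zeta_*$ affects only the $o(1)$. The real part of (0.2) reads
$$\frac{F_\beta(s)}{C_\beta E(s)}={\rm Re}\,Z_+(u)+\Big(\sin\frac{2\pi}{\beta}+o(1)\Big)\mathcal G(u).$$
So the average of the two lateral resummations misses a term of order $\mathcal G$ unless $2/\beta$ is an integer. The imaginary part, together with the duality $\beta\leftrightarrow4/\beta$ proved in [D], controls the coefficients.

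**Corollary 2.** *Let $\beta>0$.*

*(i) $\hat Z$ is holomorphic on $\mathbb C\setminus\big((-\infty,-\beta/2]\cup[1,\infty)\big)$.*

*(ii) For $0<\varrho<\min(1,\beta/2)$, there are $C,u_0$ such that, for all $n\ge1$ and $u\ge u_0$,*
$$\Big|\frac{F_\beta(s)}{C_\beta E(s)}-\sum_{j<n}Z_ju^{-j}\Big|\le C\,\frac{n!}{(\varrho u)^n}.$$

*(iii) Put $S(\kappa)=-\dfrac{12^{1/2-\kappa}\,\Gamma(\kappa)\cos\pi\kappa}{\pi\sqrt{2\pi}}$. As $n\to\infty$,*
$$Z_n=\big(S(\kappa)+o(1)\big)\Gamma\big(n+\tfrac12-\kappa\big)+(-\kappa)^n\big(S(1/\kappa)+o(1)\big)\Gamma\big(n+\tfrac12-\tfrac1\kappa\big).$$

For $\beta\ne1,4$, the dominant constant in (iii) is nonzero. The series (0.1) then diverges, and the threshold in (ii) is optimal.

## Outline

Section 1 introduces the *wall equation*, which the mean characteristic polynomial satisfies in the presence of a hard wall. Section 2 continues its formal solution in the Borel plane. Section 3 shows that it has a unique positive solution and describes that solution to exponential accuracy. Section 4 applies this to $F_\beta$. Two computations are left to the appendices.

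Several ideas come from earlier work.

- Equations of this kind for $\beta$ ensemble averages are due to Kaneko [Kan] and Nagoya [N]. Ours differs from the Bloemendal–Virág equation [BV].
- The iteration of Section 2.2 adapts the method of Dunster, Lutz and Schäfke [DLS].
- The Bessel model at the wall parallels Koike's treatment of simple poles [Ko].
- Reading large orders from a discontinuity goes back to Bender and Wu [BW].
- Two families of Borel singularities were predicted for refined topological strings in [AMP].

Throughout, $c$ and $C$ are positive constants that may depend on $\beta$ and $\zeta_*$.

## 1. Basics on the wall equation

### 1.1 Quoted results

The Gaussian $\beta$ ensemble has density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta e^{-\beta\sum\lambda_i^2/4}$. We use two results about it.

- [RRV, Theorems 1.1 and 1.3]. The variable $N^{1/6}(\lambda_{\max}-2\sqrt N)$ converges in law, and $F_\beta$ is the limiting distribution function. The limit is minus the infimum of $\int(f'^2+xf^2)\,dx+\frac2{\sqrt\beta}\int f^2\,db$ over unit vectors $f\in L^2(\mathbb R_+)$ with $f(0)=0$ and finite first integral, where $b$ is a Brownian motion. Moreover $\ln F_\beta(-t)\sim-\beta t^3/24$.
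- [D, Theorems 1.1 and 1.2]. One has $\ln\big(F_\beta/(C_\beta E)\big)\sim\sum_{j\ge1}d_j(\beta)t^{-3j/2}$, with $d_j(4/\beta)=(-\beta/2)^jd_j(\beta)$. Equivalently,
$$Z_n(\kappa)=(-\kappa)^nZ_n(1/\kappa). \tag{1.1}$$

The second result is used only for Corollary 2.

### 1.2 The equation and its formal solution

The wall equation is
$$\kappa\,\partial_sP=(x-s)(\partial_x^2-x)P,\qquad x\ge s. \tag{1.2}$$
Write $k=x-s=tz^2/2$. Replacing $\partial_x$ by $y$ and $\kappa\partial_s$ by $s^2/4$ gives $y^2=\frac t2(z^2+z^{-2}-2)$, which is $\Sigma_{\rm TW}$ up to scaling. The wall is at $z=0$ and the double point of the curve is at $z=1$.

In the variables $(k,t)$, the equation is $\mathcal WP=0$, where
$$\mathcal W=\kappa\partial_t-h(t)+\frac{t^2}4,\qquad h(t)=-k\partial_k^2-\kappa\partial_k+(k-t/2)^2 .$$
Put $\varphi(z)=\frac12(z-1)^2(z+2)$, so that $\varphi'=\frac32(z^2-1)$. Put also $\chi=1-\varphi$, $A=a(1-a)$ and
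$$\Omega=\frac{E(s)}{2\sqrt\pi}\,(t/2)^{-1/4}\,e^{u\chi(z)/2}\,z^{-a}(1+z)^{\kappa-1}.$$
Since $u\chi/2=t\sqrt k-\frac23k^{3/2}$, we have
$$\lim_{x\to\infty}\Omega/{\rm Ai}(x)=E(s). \tag{1.3}$$
Appendix A shows that $\mathcal W(\Omega R)=\frac{\sqrt{2t}}3\,\Omega\,\mathcal LR$ for any $R(z,u)$, where
$$\mathcal L=3\kappa\partial_u-\varphi'\partial_z+u^{-1}\mathcal D,\qquad \mathcal D=\partial_z^2+p\,\partial_z+W, \tag{1.4}$$
$$p=\frac{2(\kappa-1)}{z+1}-\kappa z,\qquad W=\frac A{z^2}+\frac{(\kappa-1)(\kappa-2)}{(z+1)^2}+\frac{\kappa(\kappa-1)}{z+1}+\frac{\kappa^2-3\kappa+1}4 .$$
Note that $W(1)=0$.

A formal solution $\sum R_n(z)u^{-n}$ with $R_0=1$ obeys
$$\varphi'R_{n+1}'=(\mathcal D-3\kappa n)R_n. \tag{1.5}$$
Exactly one such sequence is holomorphic at $z=1$. Indeed, for $n\geq1$ the condition $(\mathcal D-3\kappa n)R_n(1)=0$ fixes the integration constant of $R_n$. By induction, $R_n$ is analytic on $(0,\infty]$. We take $Z_n=R_n(\infty)$ as our definition. Once (0.2) is proved, uniqueness of asymptotic expansions identifies these numbers with those of (0.1).

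### 1.3 The evolution operator

We work in $\mathcal H=L^2(\mathbb R_+,k^{\kappa-1}dk)$. The operator $h(t)$ is nonnegative and essentially self-adjoint on $C_c^\infty([0,\infty))$. It has compact resolvent, and its domain does not depend on $t$.

Hence $\mathcal WP=0$ has a parabolic evolution operator $U(t,t')$ for $t\le t'$ [Pa, Ch. 5]. It preserves positivity, by the Feynman–Kac formula for the reflected squared Bessel process. A *solution* is a family $P(t)\in\mathcal H$, defined for large $t$, with $P(t)=U(t,t')P(t')$. Solutions are smooth for $k>0$.

Call $R(z,u)$ *admissible* if $\Omega R$ is smooth in $(k,t)$ up to $k=0$ and decays rapidly in $k$, with its derivatives, locally uniformly in $t$.

**Lemma 1.1.** *Let $R$ and $\Phi\ge0$ be admissible. Suppose that $|\mathcal LR|\le-\epsilon(u)\mathcal L\Phi$ for large $u$, with $\epsilon$ positive and nonincreasing. Then there is a solution $\Omega\mathcal R$ with $|\mathcal R-R|\le\epsilon(u)\Phi$.*

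**Proof.** Both $f=\Omega R$ and $f=\Omega\Phi$ satisfy Duhamel's formula
$$U(t,t')f(t')=f(t)+\kappa^{-1}\int_t^{t'}U(t,\tau)\,\mathcal Wf(\tau)\,d\tau .$$
For $\Omega\Phi$, the integrand is nonpositive and the last term is at least $-\Omega\Phi(t)$. By domination, the last term for $\Omega R$ converges in $\mathcal H$ as $t'\to\infty$ and has modulus at most $\epsilon\,\Omega\Phi$. The limit of the left side is the required solution. □

### 1.4 The Bessel model at the wall

Near the wall we use
$$\xi=\tfrac32uz=2t\sqrt k,\qquad \mathcal B=\partial_\xi^2+\partial_\xi+A\xi^{-2}.$$
Call $Y(\xi)$ a *regular profile* if $\mathcal Y=\xi^{-a}e^{\xi/2}Y$ is a smooth function of $\xi^2$. Set $Y^\sharp=(1+z)^{1-\kappa}e^{uz^3/4}Y(\xi)$.

Then $\Omega Y^\sharp=c_1(t)\mathcal Y(\xi)$ is smooth in $k$, and $\kappa\,\partial_t\ln c_1=-t^2/4+O(\sqrt t)$. For bounded $\xi$,
$$\mathcal W(\Omega Y^\sharp)=c_1t^2\Big[\mathcal Y''+\frac{2a}\xi\mathcal Y'-\frac14\mathcal Y+O(1/u)\Big].$$
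Equivalently,
$$\mathcal LY^\sharp=\tfrac94u\,\mathcal BY+O(\xi^a). \tag{1.6}$$

The kernel of $\mathcal B$ is spanned by the positive functions
$$\mathsf I=\sqrt{\pi\xi}\,e^{-\xi/2}I_{\kappa-1}(\xi/2),\qquad \mathsf K=\sqrt{\xi/\pi}\,e^{-\xi/2}K_{\kappa-1}(\xi/2).$$
The first is a regular profile. As $\xi\to\infty$, both $\mathsf I$ and $\mathsf k=e^\xi\mathsf K$ equal $1+O(1/\xi)$, with derivative $O(\xi^{-2})$.

For $\eta>0$ one has [GR, §7.141]
$$\int_0^\infty e^{-\tau}\,{}_2F_1(a,1-a;1;-\tau/\eta)\,d\tau=\sqrt{\eta/\pi}\,e^{\eta/2}K_{\kappa-1}(\eta/2).$$
Rotate the ray to an angle $\theta\in(0,\pi/2)$ and continue to $\eta=e^{i\pi}\xi$. Using $K_\nu(e^{i\pi}x)=e^{-i\pi\nu}K_\nu(x)-i\pi I_\nu(x)$, we get
$$\mathsf H(\xi):=\int_0^{e^{i\theta}\infty}e^{-\tau}\,{}_2F_1(a,1-a;1;\tau/\xi)\,d\tau=\mathsf I-e^{-i\pi a}\mathsf K. \tag{1.7}$$
This identity produces the phase in (0.2).

## 2. Continuation in the Borel plane

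For $B(z,\zeta)=\sum R_n(z)\zeta^n/n!$, the recursion (1.5) becomes
$$(\varphi'\partial_z+3\kappa\zeta)\,\partial_\zeta B=\mathcal DB,\qquad B(z,0)=1. \tag{2.1}$$
We use the coordinates $v=y^2=\varphi(z)$, where now
$$z(y)=2\cos\Big(\frac23\arccos\frac y{\sqrt2}\Big).$$
This function is holomorphic and locally invertible on $\mathbb C\setminus(-\infty,-\sqrt2]$. It omits the value $-1$, vanishes only at $y=-1$, and satisfies $z(0)=1$ and $z'(0)^2=2/3$.

Fix $\zeta_*$ as in Theorem 1(i). Choose $v_0>0$ with $4v_0<{\rm dist}([0,\zeta_*],[1,\infty))$. Let $\Delta$ be the open $\varepsilon$-neighborhood of $[0,\zeta_*]$, with $\varepsilon<\min(v_0/2,1/(2\kappa))$.

### 2.1 Near the double point

**Lemma 2.1.** *$B$ defines a holomorphic function on $\{|y|^2<2v_0\}\times\Delta$, and $B=1+O(|\zeta|)$ there.*

**Proof.** Let $V$ be the $3v_0$-neighborhood of $[0,\zeta_*]$, and put $V_\zeta=V\cap(V-\zeta)$. For $\zeta\in\Delta$, this set is convex and contains the disc $|v|<2v_0$.

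Write a holomorphic function on $\{y^2\in V_\zeta\}$ as $f=f_0(y^2)+yf_1(y^2)$, with norm $\sup|f_0|+\sup|f_1|$. This is uniformly equivalent to the supremum norm. Below, "bounded" means bounded uniformly in $\zeta\in\Delta$. The projection $\Pi$ on odd functions is bounded. By the maximum principle, so is $\sigma f=(f-f(0))/y$.

Put $\vartheta=y\partial_y$ and $\rho=3\kappa z'(y)^2$, so that $\rho(0)=2\kappa$. Multiplying (2.1) by $z'(y)^2$ gives
$$\mathcal N\partial_\zeta B=\mathcal D_1B,\qquad \mathcal N=2\vartheta+\zeta\rho,\qquad \mathcal D_1=\partial_y^2+p_1\partial_y+W_1 .$$
The coefficients are holomorphic near the closure of $\{y^2\in V\}$, and $W_1(0)=0$.

On functions vanishing at $0$, the operator $\mathcal N$ has the inverse
$$\mathcal N^{-1}g(y)=\frac12\int_0^1\lambda^{\kappa\zeta-1}e^{\zeta(\rho_1(\lambda y)-\rho_1(y))}g(\lambda y)\,d\lambda,\qquad 2\vartheta\rho_1=\rho-2\kappa .$$
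It is bounded because the domain is star-shaped and ${\rm Re}\,\kappa\zeta>-1/2$.

We now isolate the unbounded part of the equation. Let $Tf=f_0'(y^2)+yf_1'(y^2)$. For $\zeta'\in[0,\zeta]$, the operator $e^{(\zeta-\zeta')T}$ translates the argument of $f_0$ and $f_1$. By convexity, it is a contraction from the space attached to $\zeta'$ to the one attached to $\zeta$.

On monomials one checks
$$\partial_y=(\vartheta+1)\sigma,\qquad \partial_y^2=(\vartheta+2)(\vartheta+1)\sigma^2,\qquad 2T=(\vartheta+2-\Pi)\sigma^2 .$$
Therefore
$$\mathcal D_1-\mathcal NT=(\vartheta+2+\vartheta\Pi)\sigma^2+p_1(\vartheta+1)\sigma-\tfrac12\zeta\rho\,(\vartheta+2-\Pi)\sigma^2+W_1 .$$
Commute each $\vartheta$ to the left of the multiplication operators and replace it by $(\mathcal N-\zeta\rho)/2$. This gives
$$\mathcal D_1=\mathcal N(T+K_1)+K_2,$$
where $K_1,K_2$ are bounded and polynomial in $\zeta$, and $K_21=W_1$. Define the bounded operator
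$$Kg=K_1g+\mathcal N^{-1}\Big[K_2g-\frac{\rho}{2\kappa}(K_2g)(0)\Big].$$
Since $W_1(0)=0$, a sum $f(y,\zeta)+\gamma(\zeta)$ solves (2.1) provided that
$$f(\zeta)=\int_0^\zeta e^{(\zeta-\zeta')T}K(f+\gamma)(\zeta')\,d\zeta',\qquad \gamma(\zeta)=1+\int_0^\zeta\frac{(K_2f)(0,\zeta')}{2\kappa\zeta'}\,d\zeta'.$$

Iterate from $f=0$, $\gamma=1$, updating first $f$ and then $\gamma$. The $j$-th increments are holomorphic in $(y,\zeta)$, and by induction they are bounded by $(C|\zeta|)^j/j!$. So the iteration converges. The Taylor coefficients of the limit solve (1.5) and are holomorphic at $z=1$, so the limit is $B$. □

### 2.2 Towards infinity and towards the wall

For ${\rm Re}\,v>0$, let $z_\pm(v)=z(\pm\sqrt v)$. The branch $z_+$ leads to infinity, and we use it on $V_+=v_0+\Delta+\mathbb R_+$.

The branch $z_-$ reaches the wall at $v=1$, and we need it only when ${\rm Im}\,\zeta_*>0$. We use it on the interior $V_-$ of the convex hull of
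$$\{1\}\cup(v_0+\Delta)\cup\{|v-1-\zeta_*|<\varepsilon\}.$$
For small $\varepsilon$, the set $V_-$ lies in a closed sector with vertex $1$ and opening less than $\pi$, which avoids $(1,\infty)$. So there is a real affine function $\ell$ with $\ell(v)\asymp|v-1|\asymp|z_-(v)|$ on $V_-$.

Consider the convex domains
$$\mathcal V_\pm=\{(v,\zeta):\ \zeta\in\Delta,\ v\in V_\pm,\ v+\zeta\in V_\pm\}.$$
On $\mathcal V_+$, put $d=1$ and $\nu=|z|^{-2}$. On $\mathcal V_-$, put $d=\min(c,\ell(v),\ell(v+\zeta))$ and $\nu=d^{-2}$, where $c\le1$ is so small that $d=c$ at $v=v_0$.

**Lemma 2.2.** *$B$ extends holomorphically to $\mathcal V_\pm$, and*
$$|B-1|\le C\,\frac{|\zeta|}d\,e^{C|\zeta|/d}. \tag{2.2}$$
*On $\mathcal V_+$ one also has $\partial_zB=O(z^{-2})$.*

**Proof.** Put $\mu=3\kappa\zeta/\varphi'$ and $Q=(\partial_z+\mu)B$. Equation (2.1) becomes $(\partial_\zeta-\partial_v)Q=\alpha_1Q+\alpha_2B$, with
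$$\alpha_1=\frac{p-\mu}{\varphi'}=O(1),\qquad \alpha_2=\frac{3\kappa+W+\mu^2-\partial_z\mu-p\mu}{\varphi'}=O(\nu).$$
Let $z_0=z_\pm(v_0)$, where $B$ is known from Lemma 2.1. We solve
$$Q(v,\zeta)=\int_0^\zeta(\alpha_1Q+\alpha_2B)(v+\zeta-\zeta',\zeta')\,d\zeta',$$
$$B(z,\zeta)=e^{-\int_{z_0}^z\mu}B(z_0,\zeta)+\int_{z_0}^ze^{-\int_{z'}^z\mu}\,Q(z',\zeta)\,dz'.$$
Both paths are straight segments in $\mathcal V_\pm$, and the exponential factors are bounded. We use three facts.

- Along both paths, $d$ is at least its value at $(v,\zeta)$.
- Along the first, $\nu$ is at most $C$ times its value at $(v,\zeta)$.
- Along the second, $\int\nu\,|dz'|\le C/d$. On $\mathcal V_+$ this holds because $\nu\,|dz|\asymp|v|^{-4/3}|dv|$. On $\mathcal V_-$ it follows from the concavity of $d$ and $\int_0^1(\lambda c+(1-\lambda)d)^{-2}d\lambda=1/(cd)$.

Start from $Q=0$ and the first term of $B$, which is $1+O(|\zeta|)$. Update first $Q$ and then $B$. By induction, the $j$-th increments satisfy
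$$|B_j|\le M_j,\qquad |Q_j|\le\nu\, d\,M_j,\qquad M_j=C_0\frac{(C|\zeta|/d)^j}{j!},$$
for sufficiently large constants $C_0$ and $C$. Summing gives a holomorphic solution with the stated bounds. Its Taylor coefficients in $\zeta$ solve (1.5) and have the right values at $z_0$, so it continues $B$. □

As $z\to+\infty$, $B(z,\zeta)$ therefore converges uniformly on $\Delta$. The limit is holomorphic and has Taylor series $\hat Z$. This proves Theorem 1(i).

### 2.3 The resummed solution

From now on ${\rm Re}\,\zeta_*>1$ and ${\rm Im}\,\zeta_*>0$. For $z>0$, define
$$R^+(z,u)=1+\int_0^{\zeta_*}e^{-u\zeta}\partial_\zeta B\,d\zeta=e^{-u\zeta_*}B(z,\zeta_*)+u\int_0^{\zeta_*}e^{-u\zeta}B\,d\zeta .$$
Then $R^+(\infty,u)=Z_+(u)$.

**Proposition 2.3.** *There are $L>1$ and $M_0$ such that, for $\xi\ge M_0$ and large $u$,*
$$|R^+-1|\le C(\xi^{-1}+u^{-1}),\qquad |\mathcal LR^+|\le Ce^{-Lu}.$$
*As $u\to\infty$, $R^+\to\mathsf H(\xi)$ in $C^1$ on compact subsets of $\{\xi\ge M_0\}$.*

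**Proof.** For $z>0$ and $\zeta\in[0,\zeta_*]$, the two lemmas give (2.2) with $1/d\le C(1+1/z)$. Since $1/z=3u/(2\xi)$, the first bound follows for large $M_0$.

By convexity, the estimates of Lemma 2.2 persist on discs in $v$ of radius $c\min(1,z)$. Cauchy's inequalities then give $|\mathcal DB|\le Ce^{C/z}$ for all $z>0$. They also bound all derivatives of $B$ polynomially as $z\to\infty$. By (2.1),
$$\mathcal LR^+=u^{-1}e^{-u\zeta_*}\,\mathcal DB(z,\zeta_*),$$
which gives the second bound for large $M_0$.

By (2.2), the functions $B(2\xi/(3u),\tau/u)$ form a normal family near $\{\xi>0,\ \tau\in\zeta_*\mathbb R_+\}$. Any limit $B_\infty$ equals $1$ at $\tau=0$ and solves
$$-\partial_\xi\partial_\tau B_\infty=(\partial_\xi^2+A\xi^{-2})B_\infty .$$
It is bounded on $|\tau|\le c\xi$, so its $n$-th Taylor coefficient in $\tau$ is $O(\xi^{-n})$. These conditions determine the coefficients recursively and give $B_\infty={}_2F_1(a,1-a;1;\tau/\xi)$. Dominated convergence, for $\xi$ in a complex neighborhood of the compact set, proves the last claim. □

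## 3. The positive solution

Call a solution $P$ *positive* if it is nonzero, nonnegative, and satisfies
$$\|P(t)\|\le\exp\Big(-\frac{t^3}{12\kappa}+Ct^{3/2}\Big). \tag{3.1}$$

### 3.1 Uniqueness

**Proposition 3.1.** *Any two positive solutions $P_1,P_2$ are proportional.*

**Proof.** Put $q=(t/2)^{-1/4}(k-t/2)$. Up to a constant, the measure of $\mathcal H$ becomes $(2k/t)^{\kappa-1}dq$, and the quadratic form of $(t/2)^{-1/2}h(t)$ becomes
$$\int\Big[\frac{2k}t(\partial_qf)^2+q^2f^2\Big]\Big(\frac{2k}t\Big)^{\kappa-1}dq .$$
As $t\to\infty$, $2k/t\to1$ locally uniformly in $q$. Unit vectors with bounded form are locally bounded in $H^1$ and have uniformly small tails. So they have subsequences converging to unit vectors of $L^2(\mathbb R)$.

By the min-max principle, the eigenvalues of $h(t)$ satisfy $\lambda_j\sim(2j+1)\sqrt{t/2}$, and the normalized ground state $e(t)>0$ tends to a Gaussian. Since $\partial_th=-(k-t/2)$,
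$$\|\dot e\|\le\frac{\sqrt{\lambda_0}}{\lambda_1-\lambda_0}\to0,\qquad \gamma:=\frac{\lambda_1-\lambda_0}\kappa\to\infty .$$

The Rayleigh quotient $\langle P_i,hP_i\rangle/\|P_i\|^2$ is nonnegative and equals $\kappa\,\partial_t\ln\|e^{t^3/12\kappa}P_i\|$. By (3.1), both quotients are $O(\sqrt{t_j})$ along some sequence $t_j\to\infty$. Along it, every limit of $P_i/\|P_i\|$ is a nonnegative unit vector, which has positive overlap with the Gaussian. Hence $\psi_i=P_i/\langle e,P_i\rangle$ satisfies $\|\psi_i(t_j)\|<M$ for some $M\ge2$.

Now $\dot\psi_i=\kappa^{-1}(h-\lambda_0)\psi_i-\langle\dot e,\psi_i\rangle\psi_i$, so
$$\tfrac12\partial_t\|\psi_i\|^2\ge\gamma(\|\psi_i\|^2-1)-\|\dot e\|\,\|\psi_i\|^3 .$$
For large $t$, the right side is positive when $\|\psi_i\|=M$. A norm that reached $M$ could never return below it. Thus $\|\psi_i\|<M$ for all large $t$.

The difference $D=\psi_1-\psi_2$ is orthogonal to $e$, so
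$$\tfrac12\partial_t\|D\|^2\ge(\gamma-2M\|\dot e\|)\|D\|^2 .$$
Since $D$ is bounded, it vanishes for large $t$. So $P_1$ is a multiple of $P_2$ at each large time, and the evolution makes the multiple constant. □

### 3.2 The instanton

By (1.7), $R^+$ lacks a multiple of $\mathsf K\sim e^{-\xi}$ at the wall. The following function carries this correction through the double point and out to infinity:
$$G(z,u)=\sqrt{\frac{3u}{2\pi}}\;e^{-u\chi(z)}\int_z^\infty e^{-u\varphi(w)}\Big(\frac{w-z}{z+1}\Big)^{\kappa-1}\Big(\frac{w+1}2\Big)^{3\kappa-1}dw .$$
For any function $\Lambda$, we have $\mathcal L(G\Lambda)=\Lambda\,\mathcal LG+G\,\mathcal A\Lambda$, where
$$\mathcal A=3\kappa\partial_u+u^{-1}\partial_z^2+\mathsf b\,\partial_z,\qquad \mathsf b=-\varphi'+u^{-1}(p+2\partial_z\ln G).$$

**Lemma 3.2.** *Uniformly in $z>0$, for large $u$:*

*(a) $\mathcal LG=u^{-1}\big(Az^{-2}+O(1)\big)G$;*

*(b) $\mathsf b=-|\varphi'|-\kappa z/u+O(u^{-1/2})$;*

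*(c) $c\,u^{-a}e^{-u}\le G\le Ce^{-\min(\xi,u)/2}$.*

*Moreover $G(\infty,u)=\mathcal G(u)$. As $u\to\infty$, $G\to e^{-\xi}$ in $C^1$ on compact sets of $\xi$.*

**Proof.** Part (a) is proved in Appendix B. Put $w=z+\tau$ and
$$D=\varphi(w)-\varphi(z)=\varphi'(z)\tau+\tfrac32z\tau^2+\tfrac12\tau^3,\qquad \delta=\varphi'(w)-\varphi'(z)=3z\tau+\tfrac32\tau^2. \tag{3.2}$$
Let $\langle\cdot\rangle$ denote the average for the normalized integrand of $G$. Differentiating at fixed $\tau$ gives
$$\mathsf b+\kappa z/u=-\varphi'(z)-2\langle\delta\rangle+O(1/u)=\varphi'(z)-2\langle\varphi'(w)\rangle+O(1/u).$$

Suppose $z\ge1$. The density of $\tau$ has a decreasing ratio to each of $\tau^{\kappa-1}e^{C\tau-u\tau^2}$ and $\tau^{\kappa-1}e^{C\tau-u\varphi'(z)\tau}$. So its positive moments are at most theirs. Using the first for $z\le2$ and the second for $z\ge2$, we get $\langle\delta\rangle=O(u^{-1/2})$.

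Suppose $z\le1$. Put $q=\sqrt u\,(w-1)$ and $q_0=\sqrt u\,(z-1)\le0$. We have $u\varphi(w)\ge q^2$ and
$$\int_{q_0}^\infty(q-q_0)^{\kappa-1}(1+|q|)^Ce^{-q^2}dq=O\big((1+|q_0|)^{\kappa-1}\big).$$
The interval $1\le q\le2$ contributes at least $c(1+|q_0|)^{\kappa-1}$ to the normalization. Hence $\langle|\varphi'(w)|\rangle=O(u^{-1/2})$. This proves (b).

For the lower bound in (c), keep only $\tau\le u^{-1}(1+z)^{-2}$, where $uD\le C$.

For $z\le1/2$, Laplace's method at $w=1$ gives, uniformly,
$$G\sim e^{-u\chi}\Big(\frac{1-z}{1+z}\Big)^{\kappa-1}.$$
This proves the upper bound there. Together with (b), it also gives the $C^1$ limit.

As $z\to\infty$, the endpoint $\tau=0$ dominates, and
$$G\to\sqrt{\frac{3u}{2\pi}}\;e^{-u}\,\Gamma(\kappa)\Big(\frac{3u}2\Big)^{-\kappa}2^{1-3\kappa}=\mathcal G(u).$$

For $1/2\le z\le1$, we have $G\le C\sqrt u\,e^{-u\chi(1/2)}$, with $\chi(1/2)=11/16$. For $z\ge1$, we have $D\ge0$, so $G(z,u)\le\sqrt u\,e^{1-u}G(z,1)\le C\sqrt u\,e^{-u}$. This completes (c). □

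### 3.3 A supersolution

Fix a large $M\ge M_0$. Take a smooth cutoff $0\le\eta(\xi)\le1$ that equals $0$ for $\xi\le M$ and $1$ for $\xi\ge M+1$. We glue two functions by $f_1\diamond f_2=(1-\eta)f_1+\eta f_2$. If $f_1-f_2\to0$ in $C^1$ for $\xi\in[M,M+1]$, then on this interval
$$\mathcal L(f_1\diamond f_2)=(1-\eta)\mathcal Lf_1+\eta\,\mathcal Lf_2+o(u). \tag{3.3}$$
Put $\omega=u^{-1/2}+(uz^2)^{-1}$.

**Lemma 3.3.** *For large $u$ there is an admissible $\Phi>0$ such that, with constants depending on $M$,*

- *for $\xi\le M+1$: $\ \Phi\le C\xi^a$ and $\mathcal L\Phi\le-c\,u\,\xi^a$;*
- *for $\xi\ge M+1$: $\ \Phi\le3G$ and $\mathcal L\Phi\le-c\,\omega G$.*

**Proof.** *Away from the wall.* Put
$$m=\frac{z-1}{z+1},\qquad X=\sqrt u\,m,\qquad \Lambda_0(X)=3-e^{-K(\arctan X+\pi/2)},$$
with a constant $K>0$ to be chosen. We have $|X|\le\sqrt u$ and $|\varphi'|m'=3|m|$. Also $\Lambda_0''/\Lambda_0'\le1-K/(1+X^2)$. By Lemma 3.2(b),
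$$\mathcal A\Lambda_0=m'^2\Lambda_0''+\Big(\frac{3\kappa X}{2u}+\frac{m''}{\sqrt u}+\sqrt u\,m'\mathsf b\Big)\Lambda_0'\le\Big(C_1-3|X|-\frac{Km'^2}{1+X^2}\Big)\Lambda_0',$$
where $C_1$ does not depend on $K$. On $|X|\le C_1+1$ we have $m'\to1/2$. So for large $K$, the last bracket is at most $-1-|X|$ everywhere. Since $\Lambda_0'\ge c/(1+X^2)$, we obtain $\mathcal A\Lambda_0\le-cu^{-1/2}$.

Next, $\mathsf b\le-9/8+o(1)$ for $z\le1/2$, and $\mathsf b\le C$ everywhere. Hence
$$\mathcal A\Big(-\frac1{uz}\Big)=\frac{3\kappa}{u^2z}-\frac2{u^2z^3}+\frac{\mathsf b}{uz^2}\le-\frac1{uz^2}+\frac Cu .$$
Set $K'=3|A|+1$ and $\Lambda=\Lambda_0-K'/(uz)$. For $\xi\ge M\ge3K'/2$ we have $1\le\Lambda\le3$. Lemma 3.2(a) then gives $\mathcal L(G\Lambda)\le-c\,\omega G$.

*Near the wall.* On compact subsets of $\{\xi\ge M\}$, $G\Lambda$ converges in $C^1$ to
$$Y=e^{-\xi}\Big(2-\frac{3K'}{2\xi}\Big),$$
and direct differentiation gives $\mathcal BY<0$. The flux $J=e^\xi\,\mathsf I^2\,(Y/\mathsf I)'$ satisfies $J'=e^\xi\,\mathsf I\,\mathcal BY$ and $J(\infty)=-2$. So $J(M)<0$ for large $M$.

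Extend $J$ smoothly to $(0,M]$ so that $J'<0$ and $J=-c\int_0^\xi e^{\xi'}\mathsf I^2d\xi'$ near $0$. This extends $Y$ to a regular profile. The extension is positive because $Y/\mathsf I$ decreases, and $\mathcal BY\le-c\,\xi^a$ on $(0,M+1]$.

By (1.6) and (3.3), $\Phi=Y^\sharp\diamond(G\Lambda)$ has the stated properties. □

### 3.4 Construction

**Proposition 3.4.** *There is a positive solution $\Omega\mathcal R$ such that, as $u\to\infty$,*
$$\limsup_{z\to\infty}\big|\mathcal R(z,u)-Z_+(u)-e^{-i\pi a}\mathcal G(u)\big|=o(\mathcal G(u)).$$

**Proof.** Consider the admissible function
$$R=\mathsf I^\sharp\diamond\big(R^++e^{-i\pi a}\,\mathsf k(\xi)\,G\big).$$
By Proposition 2.3, Lemma 3.2 and (1.7), both pieces tend to $\mathsf I$ in $C^1[M,M+1]$.

We have $\mathsf k''-\mathsf k'+A\xi^{-2}\mathsf k=0$ and $\mathsf k'=O(\xi^{-2})$. Lemma 3.2(b) gives $\mathsf b+\frac32=O(z^2+u^{-1/2})$. So for $\xi\ge M$,
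$$\frac{\mathcal L(\mathsf kG)}G=\Big[\frac32u\Big(\mathsf b+\frac32\Big)+\frac92\kappa z\Big]\mathsf k'+O(1/u)=O(u^{-1/2}\omega).$$
Also $\mathcal LR^+=o(\omega G)$ there, by Proposition 2.3 and Lemma 3.2(c). With (1.6) and (3.3), we conclude that, uniformly,
$$\mathcal LR=o(u\,\xi^a)\ \text{ for }\xi\le M+1,\qquad \mathcal LR=o(\omega G)\ \text{ for }\xi\ge M+1 .$$
Lemmas 1.1 and 3.3 now give a complex solution $\Omega\mathcal R$ with $|\mathcal R-R|\le\epsilon(u)\Phi$ and $\epsilon(u)\to0$. Letting $z\to\infty$ gives the stated estimate.

It remains to show that $\mathcal R$ is real and positive. For $\xi\le M+1$, $\mathcal R/\mathsf I\to1$ uniformly. For $\xi\ge M+1$, we have $|\mathcal R/\mathsf I-1|\le C/M+o(1)$, with $C$ independent of $M$. So we may assume $|\mathcal R/\mathsf I-1|\le1/4$ everywhere.

The function $\Omega\,\mathsf I$ satisfies (3.1). Hence $\Omega\,{\rm Re}\,\mathcal R$ and $\Omega({\rm Re}\,\mathcal R+{\rm Im}\,\mathcal R)$ are positive solutions. By Proposition 3.1, ${\rm Im}\,\mathcal R$ is a constant multiple of ${\rm Re}\,\mathcal R$. The constant is zero because $\mathcal R(1,u)\to1$. □

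## 4. Application to the Tracy–Widom laws

### 4.1 The mean characteristic polynomial

**Proposition 4.1.** *There is a positive solution $P$ with $\lim_{x\to\infty}P(s,x)/{\rm Ai}(x)=F_\beta(s)$.*

**Proof.** *The equation at finite $N$.* Let
$$\pi_N(\mathsf s,\mathsf x)=\mathbb E\Big[\prod_i(\mathsf x-\lambda_i)\,\mathbf 1_{\lambda_{\max}\le\mathsf s}\Big].$$
Multiply the density by $\prod_{j\ne i}(\mathsf x-\lambda_j)$, differentiate in $\lambda_i$, integrate over $(-\infty,\mathsf s]^N$ and sum over $i$. The boundary terms add up to $\partial_{\mathsf s}\pi_N/(\mathsf x-\mathsf s)$. Symmetrizing the pair terms gives
$$\kappa\,\partial_{\mathsf s}\pi_N=(\mathsf x-\mathsf s)(\partial_{\mathsf x}^2-\mathsf x\,\partial_{\mathsf x}+N)\,\pi_N .$$

Put $\bar N=N+\frac12$, $\mathsf x=2\bar N^{1/2}+\bar N^{-1/6}x$ and $\mathsf s=2\bar N^{1/2}+\bar N^{-1/6}s$. With ${\rm He}_N$ the monic Hermite polynomial, define
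$$P_N=c_Ne^{-\mathsf x^2/4}\pi_N,\qquad H_N=c_Ne^{-\mathsf x^2/4}{\rm He}_N(\mathsf x),\qquad F^{(N)}(s)=\mathbb P(\lambda_{\max}\le\mathsf s),$$
where $c_N$ is fixed by $H_N(0)={\rm Ai}(0)$. With $V_N=x+x^2/(4\bar N^{2/3})$, we get
$$\kappa\,\partial_sP_N=(x-s)(\partial_x^2-V_N)P_N,\qquad H_N''=V_NH_N .$$
The function $H_N$ is the solution decaying at $+\infty$, and it tends to ${\rm Ai}$. For $x\ge0$, $V_N$ is increasing, so $H_N>0$ and $g_N:=-H_N'/H_N\ge\sqrt x$.

*Comparison with $F^{(N)}$.* The ratio $Q_N=P_N/H_N$ tends to $F^{(N)}(s)$ as $x\to\infty$, locally uniformly in $s$. For $x\geq1$ and $s\le0$ it satisfies
$$(x-s)(Q_N''-2g_NQ_N')=\kappa\,\partial_sQ_N\ge0 .$$
We claim that, for $x\ge1$, $s+\delta\le0$ and $\delta\sqrt x>\kappa$,
$$F^{(N)}(s)\le Q_N(s,x)\le\frac{F^{(N)}(s+\delta)}{1-\kappa/(\delta\sqrt x)} . \tag{4.1}$$
The function $H_N^2Q_N'$ increases to $0$, so $Q_N$ decreases in $x$. This gives the lower bound.

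For the upper bound, consider on $[s,s+\delta]\times[x,\infty)$ the function
$$(s',x')\mapsto\delta^{-1}Q_N(s,x)\big[s'-s-\kappa(x^{-1/2}-x'^{-1/2})\big].$$
It is a bounded subsolution because $g_N\ge\sqrt{x'}$. It lies below $Q_N$ on $s'=s$ and on $x'=x$. Compare it with the supersolution $Q_N+\varepsilon x'$, let $\varepsilon\to0$, and then let $x'\to\infty$ at $s'=s+\delta$. This proves (4.1).

*Passage to the limit.* Apply Prékopa's theorem [Pr] on the ordered chamber. It shows that $F^{(N)}$ is log-concave and that $P_N$ is log-concave in $x\ge s$. In particular $F_\beta$, which is positive, is log-concave and continuous.

Take $t$ large and $\delta=2\kappa t^{-1/2}$. By (4.1) and log-concavity,
$$P_N(s,x)\le 2F^{(N)}(s+\delta)H_N(x)\quad(x\ge t),\qquad P_N(s,x)\le\frac{P_N(s,t)^3}{P_N(s,2t)^2}\quad(|x|\le t). \tag{4.2}$$
Here $H_N(x)\le Ce^{-2x^{3/2}/3}$, and (4.1) bounds the denominator from below.

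So a subsequence of $P_N$ converges weakly to some $P\ge0$ that is locally bounded in $t$ with values in $\mathcal H$. It satisfies $\mathcal WP=0$ against test functions smooth up to $k=0$. These form a core for $h(t)$, so $P$ is a solution. The bounds (4.1) pass to the limit. Letting $x\to\infty$ and then $\delta\to0$ in them gives $P/{\rm Ai}\to F_\beta(s)$.

*The growth condition.* Concavity and $\ln F_\beta(-2t)\ge-Ct^3$ give $F_\beta(s+\delta)\le e^{Ct^{3/2}}F_\beta(s)$ for $\delta=2\kappa t^{-1/2}$. So (4.2) yields $\|P\|\le e^{Ct^{3/2}}F_\beta(s)$.

Finally, following [RRV], use the test function $f=\min\big(tx,\sqrt{(t-x)_+},(t-x)_+\big)$ in the variational formula of Section 1.1. It satisfies
$$\int\big((t-x)f^2-f'^2\big)\ge\frac{t^3}3-Ct^{3/2},\qquad \int f^4\le\frac{t^3}3 .$$
The Gaussian tail bound for $\int f^2db$ gives $\ln F_\beta(-t)\le-t^3/(12\kappa)+Ct^{3/2}$. This proves (3.1). □

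### 4.2 Proof of Theorem 1(ii)

By Proposition 3.1, the solutions of Propositions 3.4 and 4.1 satisfy $P=C_\beta\,\Omega\mathcal R$ for a constant $C_\beta>0$. By (1.3),
$$\mathcal R(\infty,u)=\frac{F_\beta(s)}{C_\beta E(s)} .$$
Proposition 3.4 now gives (0.2). By Watson's lemma, (0.2) implies (0.1), so our $C_\beta$ and $Z_n$ are the usual ones. □

### 4.3 Proof of Corollary 2

(i) By (1.1), $\hat Z_\kappa(\zeta)=\hat Z_{1/\kappa}(-\kappa\zeta)$. Apply Theorem 1(i) to both sides.

(ii) Deform the path defining $Z_+$ through $\varrho$. Then (0.2) gives
$$\frac{F_\beta}{C_\beta E}=1+\int_0^\varrho e^{-u\zeta}\hat Z'\,d\zeta+O(e^{-\varrho u}).$$
The Taylor series of $\hat Z'$ converges absolutely at $\varrho$. So, for all $\zeta>0$ and $n\geq1$,
$$\Big|\hat Z'(\zeta)\mathbf 1_{\zeta\le\varrho}-\sum_{1\le j<n}\frac{Z_j\zeta^{j-1}}{(j-1)!}\Big|\le C(\zeta/\varrho)^{n-1}.$$
Integrate against $e^{-u\zeta}$ and use $e^{-\varrho u}\le n!(\varrho u)^{-n}$.

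(iii) Choose $\zeta_*$ with ${\rm Re}\,\zeta_*>\max(1,1/\kappa)$. In Cauchy's formula
$$Z_n=\frac{(n-1)!}{2\pi i}\oint\hat Z'(\zeta)\,\zeta^{-n}d\zeta,$$
use the broken lines $\bar\zeta_*\to\frac12\to\zeta_*$ and $-\bar\zeta_*\to-\frac1{2\kappa}\to-\zeta_*$, joined by two arcs of the circle $|\zeta|=|\zeta_*|$. The arcs contribute $O(n!\,|\zeta_*|^{-n})$, which is negligible.

On the first line, write $(n-1)!\,\zeta^{-n}=\int_0^\infty u^{n-1}e^{-u\zeta}du$. Its contribution is
$$\frac1\pi\int_0^\infty u^{n-1}\,{\rm Im}\,Z_+(u)\,du .$$
Since $F_\beta$ is real, (0.2) gives ${\rm Im}\,Z_+=(\sin\pi a+o(1))\mathcal G$. The contribution is therefore $(S(\kappa)+o(1))\Gamma(n-a)$.

The substitution $\zeta\mapsto-\kappa\zeta$ turns the contribution of the second line into $(-\kappa)^n$ times the same expression for $1/\kappa$. □

### 4.4 Remark on the classical cases

The results can be compared with known formulas.

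- The recursion (1.5) gives $Z_1=\frac{31}{144}(1-\kappa)-\frac{3(1-\kappa)^3}{8\kappa}$, in agreement with [D, (1.4)].
- For $\beta=4$, (0.2) gives the real correction $e^{-u}/\sqrt2$. The Tracy–Widom formula for $F_4$ contains the factor $1+\exp\big(-\int_{2^{2/3}s}^\infty q_{\rm HM}\big)$, where $q_{\rm HM}$ is the Hastings–McLeod solution. By [BBD], this exponential is indeed asymptotic to $e^{-u}/\sqrt2$.
- For $\beta=2$, Corollary 2 gives $Z_{2j}\sim\Gamma(2j-\frac12)/(\sqrt6\,\pi^{3/2})$. Taking the logarithm preserves this behavior [Be], so the invariants in [BE] satisfy
$$F^g(\Sigma_{\rm TW})\sim\frac{(3/8)^{2g-2}}{\sqrt6\,\pi^{3/2}}\,\Gamma\Big(2g-\frac52\Big).$$
This special case is also accessible from [Kap].

## 5. Conclusion

### The left tail

For every $\beta>0$, we have obtained:

- a characterization of $F_\beta$, up to its normalization, by the unique positive solution of an equation with classical curve $\Sigma_{\rm TW}$;
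- an error bound for (0.1) that is uniform in the order;
- the first exponentially small term of $F_\beta$ and the constants governing the growth of $Z_n$.

### Higher instantons

We have not bounded $\hat Z$ at infinity, which is why the Laplace integral stops at $\zeta_*$. Nor have we treated terms of order $e^{-2u}$ and beyond.

By [LZ, Theorem 1.2], the probability of exactly one eigenvalue to the right of $s$, divided by $F_\beta(s)$, is asymptotic to
$$\frac{\Gamma(1/\kappa)}{\sqrt{2\pi}}\,(12u/\kappa)^{1/2-1/\kappa}e^{u/\kappa}.$$
Up to a phase, this is $\mathcal G$ after the duality $(\kappa,u)\mapsto(1/\kappa,-u/\kappa)$. It suggests that the term of order $e^{-nu}$ in $F_\beta$ is dual to the probability of $n$ eigenvalues in the gap at parameter $4/\beta$. We leave this as a conjecture for $n\ge2$.

## A. The gauge transformation

With $r=\sqrt k$,
$$\mathcal W=\kappa\partial_t+\frac14\partial_r^2+\frac a{2r}\partial_r-\Big(r^2-\frac t2\Big)^2+\frac{t^2}4 .$$
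Conjugation by $\exp\big(-\frac{t^3}{12\kappa}+tr-\frac23r^3\big)$ gives
$$\kappa\partial_t+\frac14\partial_r^2+\Big(\frac a{2r}-r^2+\frac t2\Big)\partial_r-\frac r2+\frac{at}{2r}.$$
Use $r=z\sqrt{t/2}$ and $\partial_t|_r=\sqrt{2t}\,\partial_u-\frac z{2t}\partial_z$. After division by $\sqrt{2t}/3$, the operator becomes
$$3\kappa\partial_u-\varphi'\partial_z-\frac{3z}4+\frac{3a}{2z}+\frac1u\Big[\partial_z^2+\Big(\frac{2a}z-\kappa z\Big)\partial_z\Big].$$
Up to a constant, the remaining factor of $\Omega$ is
$$e^{(1-\kappa)u/2\kappa}\,u^{(\kappa+1/\kappa-5)/12}\,z^{-a}(1+z)^{\kappa-1}.$$
Its logarithmic derivative in $z$ is $g=-a/z+(\kappa-1)/(z+1)$. After conjugation, the potential of order $u^0$ is
$$\frac32(1-\kappa)-\varphi'g-\frac{3z}4+\frac{3a}{2z}=0 .$$
At order $u^{-1}$ we find
$$p=2g+\frac{2a}z-\kappa z,\qquad W=g'+g^2+\Big(\frac{2a}z-\kappa z\Big)g+\frac{\kappa^2-5\kappa+1}4 .$$
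These are the coefficients in (1.4).

## B. Proof of Lemma 3.2(a)

The conjugate $\mathcal L_1=(z+1)^{\kappa-1}\mathcal L\,(z+1)^{1-\kappa}$ is
$$\mathcal L_1=3\kappa\partial_u-\varphi'\partial_z+\tfrac32(\kappa-1)(z-1)+u^{-1}\big(\partial_z^2-\kappa z\partial_z+Az^{-2}+{\rm const}\big).$$
In the notation (3.2), $(z+1)^{\kappa-1}G$ is a constant multiple of $\int_0^\infty I\,d\tau$, where
$$I=\sqrt u\;\tau^{\kappa-1}(w+1)^{3\kappa-1}e^{-u-uD}.$$
Put $j=(3\kappa-1)/(w+1)$. The functions $j$, $j'$, $zj$ and $\tau j$ are bounded. At fixed $\tau$, we have $\partial_zD=\delta$ and $\partial_z\delta=3\tau$. So, uniformly in $z,\tau>0$,
$$\frac{\mathcal L_1I}I=u\delta\varphi'(w)-3\kappa(1+D)+\kappa z\delta-\big(\varphi'(z)+2\delta\big)j-3\tau+\frac32(\kappa-1)(z-1)+\frac A{uz^2}+O(1/u),$$
$$\frac{\partial_\tau[(\delta-\kappa\tau/u)I]}I=-u\delta\varphi'(w)+3w+(\kappa-1)\frac\delta\tau+\delta j+\kappa\tau\varphi'(w)+O(1/u).$$
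Add the two lines and use $z\delta-3D+\tau\varphi'(w)=3\tau$. The terms of order $u$ cancel. The terms of order $1$ sum to
$$\tfrac32(3\kappa-1)(w-1)-\varphi'(w)\,j=0 .$$
The total derivative integrates to zero, since $(\delta-\kappa\tau/u)I=O(\tau^\kappa)$ at $\tau=0$. As $I>0$, part (a) follows. □
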